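\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\cHam}{\overline{\operatorname{Ham}}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[A Wecken theorem for symplectic homeomorphisms]{A Wecken theorem for symplectic homeomorphisms,\\ and the fixed points of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least number of fixed points in the $C^0$-closure of an arbitrary Hamiltonian isotopy class of symplectomorphisms, in dimension at least four. It equals the least number of Nielsen classes of a smooth member of the class. In particular, every power of a Dehn twist can be deformed to a symplectic homeomorphism with a single fixed point, however large its Floer cohomology. This answers a question of Jeffs, Yao and Zhao.
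\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper determines how many fixed points of a symplectomorphism survive deformation by Hamiltonian homeomorphisms.

A nondegenerate symplectomorphism has at least as many fixed points as the rank of its Floer cohomology. For the powers of a Dehn twist, this rank can grow without bound. On the other hand, Buhovsky, Humili\`ere and Seyfaddini~\cite{BHS} constructed a Hamiltonian homeomorphism with one fixed point on every closed connected symplectic manifold of dimension at least four. Their theorem concerns the isotopy class of the identity. Jeffs, Yao and Zhao~\cite[Question 1]{JYZ} ask what happens for Dehn twists, and what the minimal number of fixed points is. We will treat all isotopy classes at once.

Throughout, $(M,\omega)$ is a connected symplectic manifold without boundary, of dimension $2n\geq 4$, with a fixed complete Riemannian metric.

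For an open set $W\subset M$, let $\Ham(W)$ be the group of time-one maps of Hamiltonians compactly supported in $W$. When $W$ is relatively compact, let $\cHam(W)$ be its uniform closure in the homeomorphism group of $M$. Let $\cH$ be the union of the groups $\cHam(W)$. For closed $M$, this is the usual group of Hamiltonian homeomorphisms. We call the coset $\cH f$ the \emph{$C^0$-class} of a symplectomorphism $f$.

Two fixed points of a map $f$ are \emph{Nielsen equivalent} if they are joined by a path $c$ such that $f\circ c$ is homotopic to $c$ relative to the endpoints. Let $\nu(f)$ be the number of equivalence classes, which is finite when $\Fix(f)$ is compact. Set
$$
N(f)=\min\{\nu(gf)\,|\, g\in \Ham(M)\}.
$$

\begin{thm}[see Section~\ref{sect: min}]\label{main thm}
Let $f$ be a symplectomorphism of $M$ with compact fixed point set. Then
$$
\min_{g\in\cH}\ \#\Fix(gf)=N(f).
$$
The minimum is attained by an element $g$ that is joined to the identity by a continuous path in $\cH$, and such that $gf$ is a smooth symplectomorphism away from its fixed points.
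\end{thm}

Thus on a simply connected manifold the minimum is at most one. Noncompact $M$ are allowed so as to include symplectomorphisms of Liouville manifolds that have been perturbed to have no fixed points at infinity.

The construction also controls any finite number of iterates. Write $\Per_K(f)$ for the set of periodic points of period at most $K$.

\begin{thm}\label{periodic thm}
Let $M$ be closed and $K\geq 1$. Let $f$ be a symplectomorphism with $\nu(f^k)=1$ for $1\leq k\leq K$. Then there is $g\in \cH$ such that $\Per_K(gf)$ is a single point.
\end{thm}

\begin{cor}\label{twist cor}
Let $M$ be closed. Let $f$ be a power of the Dehn twist along a Lagrangian sphere or, if $M$ is simply connected, any symplectomorphism.
\begin{enumerate}
\item For every $K$, the $C^0$-class of $f$ contains a homeomorphism whose first $K$ iterates each have exactly one fixed point.
\item The least number of fixed points in the $C^0$-class of $f$ is zero if $f$ is Hamiltonian isotopic to a fixed point free diffeomorphism, and is one otherwise.
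\end{enumerate}
In particular, if $\dim M=4$ and $b_1(M)=0$, the least number is one for every power of a Dehn twist.
\end{cor}

\begin{remark}
Theorem~\ref{main thm} is a symplectic counterpart of Wecken's theorem on the least number of fixed points in a homotopy class~\cite{W,Jiang}, and of Kelly's version for isotopy classes of homeomorphisms~\cite{Kelly}. There the answer is the number of Nielsen classes of nonzero index. The number $N(f)$ can be larger. For the identity of the standard torus $T^{2n}$ the classical number is zero, while $N(\id)=1$ by~\cite{CZ}. The restriction on the dimension is needed, since a Hamiltonian homeomorphism of $T^2$ has at least three fixed points~\cite{Mat}. For recent constructions of \emph{smooth} Hamiltonian diffeomorphisms with few degenerate fixed points, see~\cite{Jiao,OAI,BK,OneTwo}.
\end{remark}

\begin{remark}
We follow the plan of~\cite{BHS}: join the fixed points by an invariant tree, and then collapse the tree. The methods of Lemmas~\ref{exchange lemma} and~\ref{collapse lemma} also come from that paper. So does the device of moving a curve one short piece at a time, which belongs to the quantitative $h$-principle introduced in~\cite{BO}.

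In~\cite{BHS} one starts near the identity, so that a tree is close to its image and a small correction makes it invariant. In a general isotopy class no such starting point is available, and the correction may have to move points a long way. The new step is to make it move points only along a family of arcs, each of which is displaced by $f$. Such a correction creates no fixed points, whatever its size.

For $f=\id$ we recover the existence of a Hamiltonian homeomorphism with one fixed point. The example of~\cite{BHS} is moreover generated by a continuous Hamiltonian in the sense of~\cite{OM}. We do not claim this for our homeomorphisms.
\end{remark}

\section{Transport lemma}\label{sect: transport}

\subsection{Preliminaries}

Our sign convention is $\iota_{X_H}\omega=dH$. An \emph{arc} is a smooth embedding of a compact interval, or its image. For a smooth homotopy $a:J\times[0,1]\to M$, we write $a_t(s)=a(s,t)$ and define its \emph{area} to be
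$$
\int_0^1\!\!\int_J \omega(\partial_t a,\partial_s a)\,ds\,dt .
$$
If $\varphi_t$ is the flow of $H$, $J=[s_0,s_1]$ and $a_t=\varphi_t\circ a_0$, the area equals
\begin{equation}\label{eq: area}
\int_0^1 H_t(a_t(s_1))\,dt-\int_0^1 H_t(a_t(s_0))\,dt .
\end{equation}

General position arguments on noncompact domains refer to the strong $C^\infty$ topology. In this topology the smooth maps with prescribed boundary values form a Baire space, and the proper embeddings form an open set~\cite[Chapter 2]{Hirsch}.

\begin{lemma}\label{extension lemma}
Let $W\subset M$ be open and let $a_t:J\to W$ be a smooth isotopy of arcs. Let $u(s,t)$ be a smooth function with $\partial_s u=\omega(\partial_t a,\partial_s a)$. Then there is a Hamiltonian $H$, compactly supported in $W$, such that $H_t(a_t(s))=u(s,t)$ and its flow satisfies $\varphi_t\circ a_0=a_t$.

If $u$ and $\partial_t a$ vanish for $s$ outside a closed subinterval $J'$, then $H$ can be supported in any given neighborhood of $a(J'\times[0,1])$.
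\end{lemma}

\begin{proof}
The map $(s,t)\mapsto (a_t(s),t)$ embeds a rectangle in $W\times[0,1]$. Along it we prescribe the value $H_t=u$ and the differential $dH_t=\iota_{\partial_t a}\omega$. The hypothesis on $u$ says that these data are compatible, so locally they are realized by a function that is affine in coordinates normal to the arc. A partition of unity patches the local solutions without changing the value or the differential along the rectangle. Near points where the data vanish identically, and away from the rectangle, we use the local solution zero. This gives the assertions on the support.
\end{proof}

\begin{lemma}\label{exchange lemma}
Let $W\subset M$ be open and let $a_0,a_1:J\to W$ be arcs that agree near $\partial J$. Suppose they are homotopic in $W$, relative to the endpoints, by a homotopy of area zero. Let $E\subset M$ be a finite union of arcs that meets $a_0$ and $a_1$ only at their endpoints. Then there is $g\in\Ham(W\setminus E)$ with $g\circ a_0=a_1$.
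\end{lemma}

\begin{proof}
Deforming the homotopy relative to the boundary of $J\times[0,1]$ does not change its area. So we may take it to be stationary for $s$ outside a closed interval $J'$ in the interior of $J$. Each of the conditions
$$
a_t(s)=a_t(s')\ \ (s\neq s'),\qquad \partial_s a_t(s)=0,\qquad a_t(s)=y\ \ (y\in E)
$$
consists of $2n\geq4$ equations in at most three parameters. By general position, we may therefore take the homotopy to be an isotopy with $a(J'\times[0,1])$ disjoint from $E$. Let $\alpha(t)$ be its area up to time $t$, so that $\alpha(0)=\alpha(1)=0$.

We correct the isotopy so that it sweeps out no area at any moment. Choose a small Darboux ball $B\subset W$ about an interior point of the stationary part, disjoint from $E$ and from $a(J'\times[0,1])$, in which the arc is the positively oriented $x_1$-axis. Let $\xi(x_1),\eta(x_1)$ be smooth functions supported near $0$. Taking them uniformly small and rapidly oscillating, we can arrange that
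$$
\kappa=\int \xi\eta'\,dx_1>\max|\alpha|,
$$
while for $|\lambda|,|\mu|\leq 1$ the replacement of the axis by the graph
$$
x_2=\lambda\,\xi(x_1),\qquad y_2=\mu\,\eta(x_1)
$$
takes place inside $B$.

First raise $\lambda$ from $0$ to $1$ with $\mu=0$. This motion lies in an isotropic plane and sweeps out no area. Next run the isotopy $a_t$, while inside $B$ taking $\lambda=1$ and $\mu=-\alpha(t)/\kappa$. The motion in $B$ sweeps out area at the rate $\kappa\mu'=-\alpha'$, so the total rate is zero. Finally lower $\lambda$ to $0$ with $\mu=0$.

For each of these three isotopies, the function
$$
u(s,t)=\int_{\min J}^s\omega(\partial_t a,\partial_s a)\,ds
$$
vanishes near both ends of $J$. Hence Lemma~\ref{extension lemma} realizes each of them by a Hamiltonian supported in $W\setminus E$.
\end{proof}

\subsection{Statement and proof}

Let $p,q\in M$ be distinct. A \emph{strip} from $p$ to $q$ is a smooth embedding
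$$
F:\R\times[0,1]\longrightarrow M\setminus\{p,q\}
$$
such that $F(s,t)$ tends to $p$ as $s\to-\infty$ and to $q$ as $s\to+\infty$, uniformly in $t$. Its \emph{edges} are the curves $c_0=F(\cdot,0)$ and $c_1=F(\cdot,1)$, and its \emph{rungs} are the arcs $F(\{s\}\times[0,1])$. We make no assumption on $F^*\omega$.

\begin{lemma}[Transport Lemma]\label{transport lemma}
Let $F$ be a strip from $p$ to $q$. Let $\cU$ be a family of open subsets of $M$ such that every rung lies in a member of $\cU$. Then there is $g\in\cH$ with the following properties.
\begin{enumerate}
\item $g\circ c_0=c_1$.
\item If $g(y)\neq y$, then $y$ and $g(y)$ lie in a common member of $\cU$.
\item $g$ fixes $p$ and $q$, is a smooth symplectomorphism of $M\setminus\{p,q\}$, and is joined to the identity by a continuous path in $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an increasing sequence $(s_j)_{j\in\Z}$, unbounded in both directions, so fine that each $F([s_{j-1},s_{j+1}]\times[0,1])$ lies in a member of $\cU$. Put $I_j=[s_j,s_{j+1}]$. Choose relatively compact open neighborhoods $S_j\subset M\setminus\{p,q\}$ of the cells $F(I_j\times[0,1])$, so small that:
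\begin{itemize}
\item $S_j\cap S_k=\emptyset$ for $|j-k|\geq2$;
\item each $S_{j-1}\cup S_j$ lies in a member of $\cU$;
\item $S_j$ shrinks to $p$ as $j\to-\infty$, and to $q$ as $j\to+\infty$.
\end{itemize}
The sets $T_j=S_{j-1}\cap S_j$ are pairwise disjoint, and $T_j$ contains the rung at $s_j$. Among them, only $T_j$ and $T_{j+1}$ meet $S_j$.

Let $m_j$ be the area of $F|_{I_j\times[0,1]}$, and choose real numbers $e_j$ with
$$
e_{j+1}-e_j=m_j\qquad(j\in\Z).
$$
Apply Lemma~\ref{extension lemma} in $T_j$ to the isotopy $F$, restricted to a short interval around $s_j$, with $u(s_j,t)=e_j$. We obtain $\varphi^j\in\Ham(T_j)$ such that $\varphi^j\circ c_0=c_1$ near $s_j$. Under its isotopy the point $c_0(s_j)$ travels along its rung, and the Hamiltonian has integral $e_j$ along this trajectory. Let $\varphi$ be the product of all the $\varphi^j$ and put $c=\varphi\circ c_0$. Then $c$ is an embedded curve with $c(I_j)\subset S_j$.

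We may assume in addition that
\begin{equation}\label{eq: disjoint}
c(I_k)\cap c_1(I_l)=c_1(I_k\cap I_l)\qquad\text{for $k$ odd and $l=k\pm1$}.
\end{equation}
Indeed, let $I_k\cap I_l=\{s_j\}$. Since $c=c_1$ near $s_j$, and $c_0$ is disjoint from $c_1$, the unwanted intersections form a compact subset of $T_j\setminus\{c_1(s_j)\}$. They are removed by following $\varphi^j$ with a generic small Hamiltonian isotopy supported near this compact set. This affects none of the properties listed above.

The arcs $c|_{I_j}$ and $c_1|_{I_j}$ agree near their ends. They are homotopic in $S_j$: run the isotopy of $\varphi$ backwards, and then run $F$. By~\eqref{eq: area}, this homotopy has area
$$
-(e_{j+1}-e_j)+m_j=0.
$$
Each endpoint travels along a rung and then retraces it, so the homotopy can be made stationary at the endpoints without changing its area.

Thus Lemma~\ref{exchange lemma} applies with $W=S_j$. We take
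$$
E=c(I_{j-1}\cup I_{j+1})\ \text{ for $j$ even},\qquad
E=c_1(I_{j-1}\cup I_{j+1})\ \text{ for $j$ odd}.
$$
In both cases the hypothesis on $E$ follows from~\eqref{eq: disjoint}. We obtain $g_j\in\Ham(S_j\setminus E)$ with $g_j\circ c=c_1$ on $I_j$. Set
$$
g^{\mathrm{ev}}=\prod_{j\text{ even}} g_j\,\varphi^j\varphi^{j+1},\qquad
g^{\mathrm{odd}}=\prod_{j\text{ odd}} g_j,\qquad
g=g^{\mathrm{odd}}g^{\mathrm{ev}} .
$$
The curve $g^{\mathrm{ev}}\circ c_0$ equals $c_1$ on the even intervals and $c$ on the odd ones. The map $g^{\mathrm{odd}}$ fixes the even pieces and carries the odd pieces to $c_1$. This proves (1).

In each of the two products, the $j$th factor belongs to $\Ham(S_j)$. The sets $S_j$ of one parity are disjoint, their diameters tend to zero, and they are locally finite away from $p$ and $q$. So the partial products and their inverses converge uniformly, as do the corresponding isotopies. This proves that $g\in\cH$, and gives (3).

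Finally, if $y$ is moved by $g$, then $y$ and $g(y)$ lie in one $S_j$ or in the union of two that intersect. This proves (2).
\end{proof}

\subsection{Collapsing a star}

A \emph{star} with center $p$ is a finite union of arcs that issue from $p$ and are otherwise disjoint.

\begin{lemma}\label{collapse lemma}
Let $\Gamma$ be a star with center $p$, and $O$ a relatively compact open neighborhood of $\Gamma$. There are a continuous path $h_t\in\Ham(O)$, $t\in[0,\infty)$, with $h_0=\id$, and a symplectic diffeomorphism
$$
h:M\setminus\Gamma\longrightarrow M\setminus\{p\},
$$
equal to the identity outside $O$, with the following property. For every homeomorphism $f$ of $M$ with $f(\Gamma)=\Gamma$, the conjugates $h_tfh_t^{-1}$ converge uniformly as $t\to\infty$ to a homeomorphism $\bar f$ that fixes $p$ and equals $hfh^{-1}$ elsewhere.
\end{lemma}

\begin{proof}
Each arm of a star can be shrunk within itself by an isotopy that is stationary near the center. For such an isotopy $\omega(\partial_ta,\partial_sa)=0$. By Lemma~\ref{extension lemma} with $u=0$, a star can therefore be moved into any ball about its center by a Hamiltonian isotopy that fixes the center and is supported in any given neighborhood of the star.

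Put $O_1=O$ and $h_0=\id$. Given $O_k$ and $h_{k-1}$, let $Q_k=h_{k-1}(O_k)$. Choose an isotopy $\psi_t\in\Ham(Q_k)$, $t\in[0,1]$, that fixes $p$ and moves $h_{k-1}(\Gamma)$ into the ball $B(p,1/k)$. Set $h_{k-1+t}=\psi_th_{k-1}$. Then choose an open neighborhood $O_{k+1}$ of $\Gamma$, within distance $1/k$ of $\Gamma$ and with closure in $O_k$, such that $h_k(O_{k+1})\subset B(p,1/k)$.

For $t\geq k-1$, we have $h_t=h_{k-1}$ outside $O_k$, and $h_t(O_k)=Q_k$. The sets $O_k$ shrink to $\Gamma$ and the sets $Q_k$ shrink to $p$. Hence the $h_t$ stabilize locally on $M\setminus\Gamma$ to a symplectic diffeomorphism $h$ onto $M\setminus\{p\}$.

Define $\bar f$ as in the statement. Given $k$, choose $m\geq l\geq k$ with $f(O_l)\subset O_k$ and $f^{-1}(O_m)\subset O_l$. For $t\geq m$, the maps $h_tfh_t^{-1}$ and $\bar f$ agree outside $Q_l$, and both send $Q_l$ into $Q_k$. This proves uniform convergence, so $\bar f$ is continuous. The same argument applied to $f^{-1}$ shows that its inverse is continuous.
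\end{proof}

\section{Fixed and periodic points}

\subsection{Background}

We need two standard facts.

\begin{lemma}\label{nielsen lemma}
Let $f$ be a homeomorphism of $M$ with compact fixed point set, and let $C\subset M$ be compact. Every homeomorphism $f'$ that equals $f$ outside $C$ and is sufficiently uniformly close to $f$ satisfies $\nu(f')\leq\nu(f)$.
\end{lemma}

\begin{proof}
By compactness, every fixed point $x'$ of $f'$ is close to a fixed point $x$ of $f$. Moreover $f'$ is homotopic to $f$ along short geodesics. Let $x',y'\in\Fix(f')$ be close to $x,y\in\Fix(f)$, and suppose that $x,y$ are Nielsen equivalent by a path $c$. Extend $c$ by short geodesics to a path $c'$ from $x'$ to $y'$. Then $f'\circ c'$ is homotopic relative to its endpoints to $f\circ c$, extended by paths in small balls about $x$ and $y$. These balls are contractible, so $f'\circ c'$ is homotopic to $c'$. Thus $x'$ and $y'$ are equivalent.
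\end{proof}

The second fact is the genericity of nondegenerate periodic points; compare~\cite{Rob}. If $f$ is a symplectomorphism with $\Fix(f)$ compact, parametric transversality gives arbitrarily $C^\infty$-small Hamiltonian diffeomorphisms $g$, supported in a fixed neighborhood of $\Fix(f)$, such that $\Fix(gf)$ is finite and nondegenerate.

If $M$ is closed, we can likewise make $\Per_K(gf)$ finite, by induction on the period. Suppose that the orbits of period less than $k$ are finite in number and that none of their multipliers is a root of unity of order at most $K$. Then the points of minimal period $k$ form a compact set. Transversality makes them nondegenerate, and a local perturbation moves their multipliers off these roots of unity.

\subsection{Merging periodic orbits}

\begin{prop}\label{merging prop}
Let $f$ be a symplectomorphism of $M$ such that $P=\Per_K(f)$ is finite. Let $x_1,\dots,x_m\in P$ lie on distinct orbits, of minimal periods $k_1,\dots,k_m$. For each $a$, let $p_a$ be a fixed point of $f$ that is different from $x_1,\dots,x_m$ and is Nielsen equivalent to $x_a$ as a fixed point of $f^{k_a}$. The points $p_a$ need not be distinct.

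Then there is $g\in\cH$, joined to the identity by a continuous path in $\cH$, such that $\Per_K(gf)$ is the complement in $P$ of the orbits of $x_1,\dots,x_m$. Away from this set, $gf$ is a smooth symplectomorphism.
\end{prop}

\begin{proof}
\emph{Step 1: arms.}
Choose arcs from $p_a$ to $x_a$ that exhibit the Nielsen equivalences and whose interiors miss $P$. This property depends only on their homotopy classes relative to the endpoints, so we may choose the arcs generically. Parametrize their interiors by $b_a:\R\to M\setminus P$. We may assume
\begin{equation}\label{eq: generic}
f^i(b_a(s))=b_{a'}(s'),\quad |i|\leq 2K\qquad\Longrightarrow\qquad (a,s)=(a',s').
\end{equation}
Indeed, for $(a,s)\neq(a',s')$ the two points can be perturbed independently, and there are $2n$ equations in two parameters.

We call the curves $f^i\circ b_a$, for $0\leq i\leq k_a$, the \emph{arms}, and those with $0<i<k_a$ the \emph{intermediate arms}. By~\eqref{eq: generic}, and since they miss $P$, the arms are pairwise disjoint.

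\smallskip
\emph{Step 2: strips.}
We construct pairwise disjoint strips $F_a$ in $M\setminus P$, from $p_a$ to $x_a$, that miss the intermediate arms and have edges
\begin{equation}\label{eq: edges}
F_a(s,0)=f^{k_a}(b_a(s)),\qquad F_a(s,1)=b_a(s+1).
\end{equation}

The Nielsen equivalences provide smooth maps $F_a:\R\times[0,1]\to M$ with these edges and with the required limits as $s\to\pm\infty$. Generically they are immersions that miss $P$, and whose interiors miss all the arms. They are proper as maps to $M\setminus P$. If $2n\geq6$, they are generically disjoint embeddings, and we are done.

If $2n=4$, their union generically has a set of transverse interior double points, locally finite in $M\setminus P$, and no rung contains two of their preimages. We remove the double points by the usual finger move across the boundary; compare~\cite{FQ}. For each double point choose one preimage, and take the segment of its rung that leads to the edge $t=0$. Near this segment there are coordinates in which the two sheets are
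$$
\{(u,v,0,0)\,|\,u\geq0\}\qquad\text{and}\qquad\{(1,0,w,z)\}.
$$
Replace the second by $\{(\beta(w,z),0,w,z)\}$, where $\beta\leq1$ equals $1$ outside a small disc and has a slightly negative minimum at the origin. This removes the double point and creates no other.

The segments are pairwise disjoint and locally finite in $M\setminus P$, so all the moves can be made at once, in disjoint thin neighborhoods that miss the intermediate arms. Segments that come close to $P$ lie on short rungs, so the limits as $s\to\pm\infty$ are preserved.

\smallskip
\emph{Step 3: no cycles of rungs.}
Let us say that subsets $A_1,\dots,A_r$ of $M$ form a \emph{cycle} if there are positive integers $i_1,\dots,i_r$ with
$$
i_1+\dots+i_r\leq K,\qquad f^{i_j}(A_j)\cap A_{j+1}\neq\emptyset\quad (j\in\Z/r).
$$
For $K=1$, a cycle is just a set that is not displaced by $f$. We claim that after a small perturbation of the strips relative to their edges, no rungs form a cycle.

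Suppose there is a cycle of rungs, and take one with $r$ minimal. Its rungs are distinct. Choose points $y_j,z_j\in A_j$ with
\begin{equation}\label{eq: link}
f^{i_j}(y_j)=z_{j+1}.
\end{equation}
Then $y_j\neq z_j$. For $r=1$ this holds because the strips miss $P$, and for $r>1$ because otherwise $A_j$ could be omitted. Thus the $2r$ points are distinct.

Call the $j$th link~\eqref{eq: link} \emph{rigid} if $y_j$ and $z_{j+1}$ both lie on edges. By~\eqref{eq: generic} and~\eqref{eq: edges}, a rigid link stays in a single strip $F_a$. It cannot join an edge to itself, since this would give a point of period at most $K$ on that edge. Two possibilities remain.
\begin{enumerate}
\item[(i)] The link goes from $F_a(s,1)$ to $F_a(s+1,0)$. Then $f^{i_j-k_a}$ fixes $b_a(s+1)$, so $i_j=k_a$.
\item[(ii)] The link goes from $F_a(s,0)$ to $F_a(s-1,1)$. Then $f^{i_j+k_a}$ fixes $b_a(s)$, so $i_j>K-k_a$.
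\end{enumerate}
If all links were rigid, the cycle would stay in one strip and would need links of both kinds to return to its initial rung. Its total time would then exceed $K$. So the number $q$ of nonrigid links is at least one.

Now fix the combinatorial type of such a configuration: the number $r$, the times, the strips involved, and which points lie on which edges. The rigid links determine all but $q$ of the $s$-coordinates. There are at most $2q$ free $t$-coordinates. The configurations of $2r$ distinct parameter points of this type therefore form a manifold of dimension at most $3q$.

The nonrigid links impose $2nq>3q$ equations on this manifold. Each of these links involves an interior point of a strip, which can be moved independently of the other $2r-1$ points. By Sard's theorem, the absence of solutions on any sufficiently small compact set of configurations is an open and dense condition on the maps $F_a$ with the given edges. Countably many such sets cover all the configurations. The properties obtained in Step 2 are open, so the Baire property proves the claim.

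\smallskip
\emph{Step 4: no cycles of neighborhoods.}
For every integer $L\geq0$ there is $\delta_L>0$ with the following property: no cycle of $\delta_L$-neighborhoods of rungs involves a rung with $|s|\leq L$.

To see this, suppose there were such cycles with radii tending to zero. Rungs with bounded parameter lie in a compact subset of $M\setminus P$, and so do their images under $f,\dots,f^K$. Rungs with large $|s|$ are close to $P$. Going around the cycle, we conclude that the parameters of all its rungs stay bounded. A subsequence then converges to a cycle of rungs, contradicting Step 3.

Take the sequence $\delta_L$ to be decreasing. Choose pairwise disjoint open neighborhoods $V_a$ of the strips in $M\setminus P$ that miss the intermediate arms. For the rung of $F_a$ at $s$, let $U_{a,s}$ be the intersection of $V_a$ with its open $\delta_{\lceil|s|\rceil}$-neighborhood. No sets $U_{a,s}$ form a cycle, as one sees by considering a member of the cycle with the least $|s|$.

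\smallskip
\emph{Step 5: transport.}
Apply Lemma~\ref{transport lemma} to each $F_a$ with the family $\{U_{a,s}\}_{s\in\R}$. The resulting homeomorphisms move points only within the disjoint sets $V_a$. Let $g'$ be their product, and put $f'=g'f$. Then $g'$ fixes $P$ and the intermediate arms pointwise, and $f'$ is a smooth symplectomorphism of $M\setminus P$.

We have $\Per_K(f')=P$. Indeed, consider a periodic orbit of $f'$ of period at most $K$. If $g'$ acts trivially at every step, it is an orbit of $f$ and lies in $P$. Otherwise, at each step where $g'$ acts nontrivially, the points before and after its action lie in a common set $U_{a,s}$. Between these steps the orbit follows $f$. The sets so obtained form a cycle, contradicting Step 4.

By~\eqref{eq: edges}, the map $g'$ takes the arm $f^{k_a}\circ b_a$ onto the arm $b_a$. Hence $f'$ cyclically permutes the arms $f^i\circ b_a$, for $0\leq i<k_a$. The closures of these arms make up disjoint $f'$-invariant stars, one centered at each of the distinct points $p_a$. The stars meet $P$ exactly in their centers and in the orbits of the $x_a$.

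\smallskip
\emph{Step 6: collapse.}
Apply Lemma~\ref{collapse lemma} to one of these stars $\Gamma$, with $O$ disjoint from the other stars and from $P\setminus\Gamma$. We have
$$
h_tf'h_t^{-1}=\bigl(h_t\,g'\,(fh_t^{-1}f^{-1})\bigr)f .
$$
The factor in front of $f$ is a continuous path in $\cHam(W)$, for one relatively compact open set $W$. So the limit $\bar{f'}$ lies in $\cH f$ and is joined to $f'$ by a path there. It satisfies
$$
\Per_K(\bar{f'})=(P\setminus\Gamma)\cup\{\text{center of }\Gamma\}.
$$
It is a smooth symplectomorphism away from this set, and it preserves the other stars. Repeating the collapse for each of them completes the proof.
\end{proof}

\subsection{Minimal numbers}\label{sect: min}

\begin{proof}[Proof of Theorem~\ref{main thm}]
Let $g\in\cHam(W)$ be the uniform limit of $g_j\in\Ham(W)$. The maps $g_jf$ and $gf$ agree with $f$ outside the compact set $f^{-1}(\overline W)$. By Lemma~\ref{nielsen lemma}, for large $j$ we have
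$$
N(f)\leq\nu(g_jf)\leq\nu(gf)\leq\#\Fix(gf).
$$

For the opposite inequality, replace $f$ by a Hamiltonian isotopic map with $\nu(f)=N(f)$. Perturb it so that $\Fix(f)$ is finite. By Lemma~\ref{nielsen lemma} and minimality, we still have $\nu(f)=N(f)$. Select one point in each Nielsen class. Apply Proposition~\ref{merging prop} with $K=1$, taking the $x_a$ to be the remaining fixed points and $p_a$ the selected point in the class of $x_a$. The resulting map $gf$ has exactly $N(f)$ fixed points, and it has the additional properties stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic thm}]
Since $\nu(f)=1$, there is a fixed point. A small Hamiltonian perturbation that fixes this point makes it nondegenerate, so that it persists under further small perturbations. Now perturb so that $\Per_K(f)$ is finite, and let $p$ be a fixed point. By Lemma~\ref{nielsen lemma}, we still have $\nu(f^k)=1$ for $k\leq K$. Hence every periodic point of minimal period $k\leq K$ is Nielsen equivalent to $p$ as a fixed point of $f^k$. Apply Proposition~\ref{merging prop} with all $p_a=p$, and with one point $x_a$ on each of the other orbits in $\Per_K(f)$.
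\end{proof}

\begin{proof}[Proof of Corollary~\ref{twist cor}]
If $M$ is simply connected, compose $f$ with a Hamiltonian diffeomorphism so that it has a fixed point. Then $\nu(f^k)=1$ for all $k\geq1$.

A Dehn twist $\tau$ is compactly supported in a tubular neighborhood $V$ of a sphere $S^n$, and $V$ is simply connected since $n\geq2$. Lift $\tau^k$ to the universal cover of $M$ by letting it act on each copy of $V$, and by the identity elsewhere. Every preimage of a fixed point of $\tau^k$ is fixed by this lift. Joining two such preimages by a path shows that all fixed points are Nielsen equivalent. So $\nu(\tau^k)=1$ for all $k\in\Z$.

In both cases, (1) now follows from Theorem~\ref{periodic thm}. Also $N(f)\leq1$, with $N(f)=0$ exactly when $f$ is Hamiltonian isotopic to a fixed point free diffeomorphism. So (2) follows from Theorem~\ref{main thm}.

Finally, suppose $\dim M=4$ and $b_1(M)=0$. The twist $\tau$ acts on $H_2(M;\R)$ as a reflection. So the Lefschetz number of $\tau^k$ is $b_2(M)+2$ for even $k$, and $b_2(M)$ for odd $k$. Both are positive, and therefore $N(\tau^k)=1$.
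\end{proof}

\end{document}
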